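# A Stable Emergent Universe from Weakly Coupled Energy-Momentum Squared Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** To remove the initial singularity without an unstable initial state or an exit imposed by hand, we construct emergent universes in Energy-Momentum Squared Gravity with no cosmological constant. The matter is an $O(4)$ scalar multiplet whose angles wind once around the spatial three-sphere. We solve the linear stability problem of its Einstein static states for all scalar, vector and tensor modes. Stability reduces to one inequality, which requires a positive coupling $\alpha$ and can be met for arbitrarily small $\alpha$. At weak coupling the static state is also nonlinearly stable, for all time, against biaxial Bianchi IX perturbations. We then show that every closed, asymptotically static history of bounded curvature that obeys the strict null energy condition is an exact solution for small $\alpha>0$ and a suitable potential and field-space metric. The solution is ghost-free and subluminal at all times, and all its linear modes are bounded in the infinite past. In particular, any weakly coupled expanding solution can be given such a past.

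## I. Introduction

Inflation does not remove the initial singularity, since inflating regions are geodesically incomplete to the past [1]. The emergent universe (EU) scenario [2] replaces the singularity by an Einstein static universe (ESU) that has existed forever. The scenario needs a stable static state and a dynamical exit from it.

These requirements are hard to meet together. In general relativity (GR), a fluid ESU needs $c_s^2<-1/3$ for homogeneous stability and $c_s^2>1/5$ for inhomogeneous stability [3]. A similar conflict occurs in generic $f(R)$ gravity [4]. Loop quantum cosmology [5] and two-measures theories [6] stabilize the homogeneous mode, with an exit by a rolling field or by tunnelling. Stable Genesis models violate the null energy condition (NEC) [7]. Recent work shows that an averaged NEC and completeness select closed universes, and constructs inflation preceded by a bounce [8].

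The closest model to ours is the simple harmonic universe [9,10]. It obeys the NEC and is supported by a phenomenological solid, with strings that nearly cancel the curvature. With several sources its dipole mode is unstable, and Ref. [10] removes that mode by orbifolding. That paper also proposes a KAM analysis of nonlinear stability and leaves it open.

Energy-Momentum Squared Gravity (EMSG) adds $T_{\mu\nu}T^{\mu\nu}$ to the action [11]. Its fluid ESUs were tested against homogeneous perturbations in [12]. Khodadi, Allahyari and Capozziello [13] proposed an EU in this theory, using linear homogeneous stability and an exit driven by a prescribed drift of the equation of state. They favoured a flat universe with $\alpha<0$ and excluded the closed case. We show in Sec. II that their favoured flat critical points are not static solutions, and that a single fluid cannot give a fully stable closed ESU.

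We keep the theory and replace the fluid by scalar fields. The resulting EU is closed, has $\alpha>0$, is linearly stable against all modes, and leaves the static phase through its own field equations. Several ingredients are borrowed. Scalars winding around a sphere go back to [14], and static Einstein–Skyrme universes were studied in [15]. Homogeneous sigma models were used for the EU in [16]. The rolling clock field comes from [2,5], the near cancellation of curvature from [10], and the reconstruction of a potential from a scale factor from [17]. What is new is the stabilization by the EMSG term and Results 1–4 below.

Section II gives the field equations, and Sec. III treats the stability of the ESU. Section IV constructs the emergent solutions, and Sec. V discusses them. We use the signature $(-,+,+,+)$ and set $8\pi G=1$.

## II. Energy-Momentum Squared Gravity and background field equations

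We take the action of [13] with $\Lambda=0$:

$$
I=\int\sqrt{-g}\,\Big(\frac R2+L_m+\frac\alpha2\,T_{\mu\nu}T^{\mu\nu}\Big)d^4x. \tag{1}
$$

For a fluid with $p=w\rho$, the equations of [13] are Einstein's equations with the effective perfect fluid

$$
\rho_e=\rho+\alpha A_1\rho^2,\qquad p_e=w\rho+\tfrac\alpha2(1+3w^2)\rho^2,\qquad A_1=\tfrac12(1+8w+3w^2).
$$

The flat critical point $\rho=-1/(\alpha A_1)$ solves $\rho_e=0$. At this point, however,

$$
\frac{\ddot a}{a}=-\frac{p_e}{2}=\frac{(1+w)^2(1-3w)}{4A_1}\,\rho .
$$

This is negative for $w>1/3$, the range reported as stable for $\alpha<0$. The point is therefore a moment of maximal expansion. In the closed case, the two incompatible conditions of [3] apply to $c_s^2=dp_e/d\rho_e$. We thus need matter that resists shear.

Consider four scalars $\varphi^A=(\chi,\vartheta^i)$ with field-space metric $G_{AB}\,d\varphi^Ad\varphi^B=d\chi^2+f(\chi)^2\gamma$, where $\gamma$ is the unit metric on $S^3$. Their Lagrangian is the standard one,

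$$
L_m=-\tfrac12\operatorname{tr}S-V(\chi),\qquad S_{\mu\nu}=G_{AB}\,\partial_\mu\varphi^A\partial_\nu\varphi^B.
$$

Since $T_{\mu\nu}=S_{\mu\nu}+L_mg_{\mu\nu}$, we have $T_{\mu\nu}T^{\mu\nu}=\operatorname{tr}S^2+2V\operatorname{tr}S+4V^2$. As for a single scalar [18], the theory is then GR with a modified matter Lagrangian,

$$
L=-\frac Z2\operatorname{tr}S+\frac\alpha2\operatorname{tr}S^2-U,\qquad Z=1-2\alpha V,\qquad U=VZ. \tag{2}
$$

Varying the metric and reversing the trace gives

$$
R_{\mu\nu}=ZS_{\mu\nu}-2\alpha S_{\mu\rho}S^\rho{}_\nu+\Big(U+\frac\alpha2\operatorname{tr}S^2\Big)g_{\mu\nu}. \tag{3}
$$

Where the matrix $\partial_\mu\varphi^A$ is invertible, the scalar field equations follow from (3) by the Bianchi identity.

Take the Friedmann–Lemaître–Robertson–Walker (FLRW) metric $ds^2=-dt^2+a^2\gamma$, with $\chi=\chi(t)$ and $\vartheta^i=x^i$. Then

$$
S^\mu{}_\nu=\operatorname{diag}(-y,s,s,s),\qquad y=\dot\chi^2,\qquad s=f^2/a^2.
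$$

We assume $y,s>0$, so that $\partial_\mu\varphi^A$ is invertible. With $H=\dot a/a$, Eq. (3) becomes

$$
\frac{3\ddot a}{a}=U-Zy+\frac{3\alpha}{2}(s^2-y^2),\qquad
W\equiv2\Big(\frac1{a^2}-\dot H\Big)=(y+s)K, \tag{4}
$$

where $K=Z+2\alpha(y-s)$. The quantity $W$ is the effective $\rho+p$, so the strict NEC reads $W>0$. The Friedmann constraint is

$$
3H^2+\frac3{a^2}=\rho\equiv\frac y2(Z+3\alpha y)+\frac{3s}2(Z-\alpha s)+U. \tag{5}
$$

To test for ghosts and gradient instabilities, let $(\pi^0,\pi^i)$ be the field perturbation in an orthonormal frame of field space. Mixing with the metric is of lower order in derivatives. Expanding (2), the principal part is

$$
\begin{aligned}
2L_2={}&K_0(\dot\pi^0)^2-K(\nabla\pi^0)^2+K(\dot\pi^i)^2-G_T(\partial_j\pi^i)^2\\
&+2\alpha s(\partial_i\pi^i)^2-4\alpha\sqrt{ys}\,\dot\pi^i\partial_i\pi^0,
\end{aligned}
$$

with $K_0=Z+6\alpha y$ and $G_T=Z-4\alpha s$. Longitudinal modes have the gradient coefficient $G_L=Z-6\alpha s$. The last term does not contribute to the energy, which is therefore positive exactly when

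$$
K_0,\ K,\ G_T,\ G_L>0. \tag{6}
$$

We call such a solution *regular*. For $\alpha>0$, condition (6) reduces to $Z>6\alpha s$.

Regular solutions with $\alpha>0$ are subluminal. The transverse speed obeys $c_T^2=G_T/K<1$. The two scalar speeds solve

$$
(K_0c^2-K)(Kc^2-G_L)-4\alpha^2ys\,c^2=0.
$$

The left side is positive at $c^2=0$ and negative at $c^2=K/K_0<1$. At $c^2=1$ it equals $4\alpha^2[(2y+s)(y+2s)-ys]>0$. Both roots thus lie in $(0,1)$.

Regularity also explains why we take a closed universe. For any spatial curvature $k$ and any configuration with $S^\mu{}_\nu=\operatorname{diag}(-y,s,s,s)$, Eq. (3) gives $2(k/a^2-\dot H)=(y+s)K\ge0$. If $k\le0$, then $H$ cannot increase, so a universe with $H\to0$ in the past never expands.

## III. Cosmological perturbations and stability analysis of Einstein static solutions

Let $f$ and $V$ be constant, and consider a regular solution with $a=a_0$. The rescaling $(y,s,V,\alpha)\to(a_0^2y,\,a_0^2s,\,a_0^2V,\,\alpha/a_0^2)$ lets us set $a_0=1$. Define

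$$
\begin{gathered}
A=\alpha s^2,\qquad B=\alpha y^2,\qquad W_\chi=y(Z+2\alpha y),\qquad W_s=s(Z-2\alpha s),\\
m=yK_0=W_\chi+4B,\qquad \mu=sG_T=W_s-2A.
\end{gathered}
$$

The static equations (4) read

$$
W_\chi+W_s=(y+s)K=2,\qquad U+\tfrac\alpha2(y^2+3s^2)=W_\chi .
$$

Because $\partial_\mu\varphi^A$ is invertible, we can set $\delta\varphi^A=0$, and this fixes the gauge completely. The tensor $S_{\mu\nu}$ is then unperturbed. For the metric perturbation $h_{\mu\nu}$, Eq. (3) gives

$$
\begin{aligned}
\delta R_{00}&=(B+W_\chi)h_{00}+A\,h^k{}_k,\\
\delta R_{0i}&=yK\,h_{0i},\\
\delta R_{ij}&=(2-\mu)h_{ij}+(Bh_{00}-A\,h^k{}_k)\gamma_{ij}.
\end{aligned} \tag{7}
$$

We expand in harmonics on $S^3$ and write $\lambda=\ell(\ell+2)$.

**Tensor modes** ($\ell\ge2$). Here $\delta R_{ij}=\tfrac12[\ddot h_{ij}+(\lambda+4)h_{ij}]$, so

$$
\omega_T^2=\lambda+2\mu>0. \tag{8}
$$

**Vector modes** ($\ell\ge1$). Put $h_{0i}=(\sigma+\dot e)Y_i$ and $h_{ij}=2e\nabla_{(i}Y_{j)}$, with $Y_i$ transverse. Then

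$$
\delta R_{0i}=\big[\tfrac12(\lambda+1)\sigma+2\dot e\big]Y_i,\qquad \delta R_{ij}=(4e-\dot\sigma)\nabla_{(i}Y_{j)}.
$$

Equation (7) gives $(\lambda-3+2sK)\sigma=-2sK\dot e$ and, for $\ell\ge2$, $\dot\sigma=2\mu e$. Hence

$$
\omega_V^2=\frac{G_T}{K}(\lambda-3+2sK)>0. \tag{9}
$$

For $\ell=1$, $Y_i$ is a Killing vector and we may take $e=0$. Then $\sigma=0$, so there is no such mode.

**Scalar modes.** With $\nabla^2Y=-\lambda Y$, put

$$
h_{00}=-2nY,\qquad h_{0i}=b\nabla_iY,\qquad h_{ij}=-2\Psi Y\gamma_{ij}+2E\nabla_i\nabla_jY,
$$

and define $u=\Psi+E$ and $\Phi=n+\dot b-\ddot E$. The Ricci perturbation is

$$
\begin{gathered}
\delta R_{00}=(3\ddot\Psi-\lambda\Phi)Y,\qquad \delta R_{0i}=2\dot u\,\nabla_iY,\\
\delta R_{ij}=-(\ddot\Psi+\lambda\Psi)Y\gamma_{ij}+(\Psi-\Phi+4E)\nabla_i\nabla_jY.
\end{gathered}
$$

Equation (7) becomes

$$
3\ddot\Psi-\lambda\Phi=-2(B+W_\chi)n-2A(3\Psi+\lambda E), \tag{10a}
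$$
$$
2\dot u=yKb, \tag{10b}
$$
$$
\Phi=\Psi+2\mu E, \tag{10c}
$$
$$
\ddot\Psi+\lambda\Psi=2(2-\mu)\Psi+2Bn-2A(3\Psi+\lambda E). \tag{10d}
$$

For $\ell=0$, Eqs. (10b) and (10c) are absent. For $\ell=1$ we have $\nabla_i\nabla_jY=-\gamma_{ij}Y$, so $h_{ij}$ determines only $u$. We then choose $E$ to solve the ordinary differential equation (10c), and the system holds in this case too.

Subtracting (10a) from three times (10d), and using (10c), gives the constraint

$$
mn=(\lambda-3)W_\chi\Psi+\lambda W_s u. \tag{11}
$$

Introduce

$$
\Gamma=A-\frac{BW_s}{m},\qquad M_1=\frac{W_\chi}{m}-2\Gamma,\qquad M_2=\frac{W_s}{m}-2\Gamma,
$$

$$
\omega_0^2=2A-\frac{W_\chi}{2}\Big(1+\frac{3W_\chi}{m}\Big).
$$

From $W_\chi+W_s=2$ and $m=W_\chi+4B$ we obtain

$$
M_1=1-2A-\frac{2BW_\chi}{m},\qquad \omega_0^2+3M_1=2\mu-1,\qquad
D\equiv M_1M_2-4\Gamma^2=\frac{sG_L}{m}>0 .
$$

Inserting (11) into (10d) gives

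$$
\ddot\Psi+(\lambda M_1+\omega_0^2)\Psi+2\lambda\Gamma u=0. \tag{12}
$$

Next, (10b) and (10c) combine into $(s/y)\ddot u=\Psi+2\mu E-n-\ddot\Psi$. With (11) and (12) this becomes

$$
\frac sy\,\ddot u+(\lambda M_2-2\mu)u+2(\lambda-3)\Gamma\Psi=0. \tag{13}
$$

The $\ell=0$ mode is governed by (12) alone. It is bounded exactly when $\omega_0^2>0$. For $\alpha\le0$ this fails, since then $A\le0$ and $W_\chi\ge m>0$. We now assume $\alpha>0$ and $\omega_0^2>0$, and show that all other modes are bounded.

The $\ell=1$ mode is governed by (13) alone, so we need $3M_2>2\mu$. Regularity gives $A<W_s/4<1/2$ and $W_\chi/m>1/3$. Then $\omega_0^2>0$ implies $W_\chi<2A<1$. In particular $Zy<2\alpha s^2$, so

$$
\frac{\alpha y}{Z}<2\Big(\frac{\alpha s}{Z}\Big)^2<\frac1{18},\qquad
m=W_\chi\,\frac{Z+6\alpha y}{Z+2\alpha y}<\frac65 .
$$

Since $\Gamma\le A$,

$$
3M_2-2\mu\ \ge\ \frac{3W_s}{m}-2W_s-2A\ >\ \frac{W_s}{2}-2A\ >\ 0. \tag{14}
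$$

For $\ell\ge2$, Eqs. (12) and (13) conserve

$$
\begin{aligned}
\mathcal E={}&(\lambda-3)\dot\Psi^2+\lambda\frac sy\dot u^2+(\lambda-3)(\lambda M_1+\omega_0^2)\Psi^2\\
&+4\lambda(\lambda-3)\Gamma\Psi u+\lambda(\lambda M_2-2\mu)u^2 .
\end{aligned}
$$

The coefficient of $u^2$ is positive by (14). The determinant of the potential part is $\lambda(\lambda-3)$ times

$$
\begin{aligned}
&(\lambda M_1+\omega_0^2)(\lambda M_2-2\mu)-4\lambda(\lambda-3)\Gamma^2\\
&\qquad=(\lambda M_2-2\mu)\Big(\omega_0^2+\frac{\lambda D}{M_2}\Big)+\frac{4\lambda\Gamma^2(3M_2-2\mu)}{M_2}>0 .
\end{aligned}
$$

Thus $\mathcal E$ is positive definite. By (10b) and (11), all components of $h_{\mu\nu}$ are bounded.

These bounds are uniform in $\ell$. Since $D>0$, the energy $\mathcal E$ is comparable to $\lambda(\dot\Psi^2+\dot u^2)+\lambda^2(\Psi^2+u^2)$. By (10b), (11) and (13), this is comparable to the mode's contribution to $\|h\|_{L^2}^2+\|\dot h\|_{H^{-1}}^2$. The same holds for the suitably normalized oscillator energies of (8) and (9). Writing out $\omega_0^2$, we have proved the following.

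**Result 1.** *A regular ESU with constant $f$ and $V$ is stable against all linear perturbations if and only if*

$$
\alpha s^2>y(Z+2\alpha y)\,\frac{Z+3\alpha y}{Z+6\alpha y}. \tag{15}
$$

*In that case $\|h\|_{H^j}+\|\dot h\|_{H^{j-1}}$ is bounded for all time by a constant times its initial value, for every $j$. Condition (15) fails for every $\alpha\le0$.*

A winding field on a fixed three-sphere has an unstable dipole mode [19]. Here the gravitational constraints change that mode, and (14) shows that it is stable.

### A. Nonlinear oscillations around the stable ESU

The homogeneous mode has negative kinetic energy, while gravitational waves have positive energy. Linear stability therefore does not exclude a runaway exchange between them. We exclude it for the biaxial Bianchi IX metrics

$$
ds^2=-dt^2+a^2\big[e^{2\beta}(\sigma_1^2+\sigma_2^2)+e^{-4\beta}\sigma_3^2\big],\qquad \sum_i\sigma_i^2=\gamma,
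$$

where the $\sigma_i$ are left-invariant forms and again $\vartheta^i=x^i$, $\chi=\chi(t)$.

We consider the static states with $y/(y+s)=\alpha$ in units $a_0=1$, which are the ones used in Sec. IV. For small $\alpha$, Eq. (4) gives

$$
y=2\alpha+O(\alpha^2),\quad f^2=2+6\alpha+O(\alpha^2),\quad U=-4\alpha+O(\alpha^2),\quad Z=1+O(\alpha^2).
$$

The momentum $Q=a^3\dot\chi(Z+2\alpha y)$ of the clock is conserved. In conformal time, the Hamiltonian constraint is $\mathcal C=0$, where

$$
\begin{aligned}
\mathcal C={}&-\frac{p_a^2}{12}+\frac{p_\beta^2}{12a^2}-a^2(4e^{-2\beta}-e^{-8\beta})+\frac{Zf^2a^2}{2}(2e^{-2\beta}+e^{4\beta})\\
&-\frac{\alpha f^4}{2}(2e^{-4\beta}+e^{8\beta})+a^4\Big[U+\frac y2(Z+3\alpha y)\Big]
\end{aligned}
$$

and $y$ is expressed through $Q/a^3$. Let $Q_0$ be the static value of $Q$. Since $\partial_Q\mathcal C=a\dot\chi>0$, we can solve the constraint as $Q=Q_0-\mathcal H$. With $\chi$ as time, $\mathcal H$ is an analytic Hamiltonian with two degrees of freedom. It equals $\mathcal C|_{Q_0}$ times a positive analytic function, and the ESU is an equilibrium of it.

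We use Arnold's stability theorem [20]. *Suppose an analytic Hamiltonian has the Birkhoff normal form $\Omega_1J_1-\Omega_0J_0+N_4(J_0,J_1)$, up to terms of degree five, with $\Omega_0,\Omega_1>0$. If $N_4\ne0$ on the ray $\Omega_0J_0=\Omega_1J_1>0$, the equilibrium is Lyapunov stable.*

It suffices to check this condition for $\mathcal C|_{Q_0}$. Indeed, take Birkhoff coordinates for $\mathcal C|_{Q_0}$, with quadratic part $\mathcal C_2$, and multiply by a positive function. The new cubic and quartic terms are divisible by $\mathcal C_2$. So is the generator that removes the cubic term, and so are the quartic terms it produces. On the ray, where $\mathcal C_2=0$, the value of $N_4$ changes only by a positive factor.

Make the canonical change $z=a\beta$, $p_\beta=aP$, $p_a=p+zP/a$. Then

$$
\mathcal C|_{Q_0}=-\frac{(p+zP/a)^2}{12}-\alpha v(a)+\frac{P^2}{12}+a^2\big(e^{2z/a}-e^{-4z/a}\big)^2+O(\alpha)z^2+O(\alpha^2)(a-1)^2,
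$$

$$
v(a)=4a^4-9a^2+6-a^{-2}.
$$

The remainders are analytic in $(a,z)$, uniformly in $\alpha$. At $a=1$ we have $v=v'=0$, $v''=24$, $v'''=120$ and $v''''=-24$. The frequencies satisfy $\Omega_0^2=4\alpha+O(\alpha^2)$ and $\Omega_1^2=12+O(\alpha)$, the latter in agreement with (8). For small $\alpha$ there is no resonance of order four or less.

Put $X=\sqrt\alpha\,(a-1)$ and use the mode energies $\mathcal E_i=\Omega_iJ_i$. In the variables $(X,p,z,P)$, the coefficients of $\mathcal C_2$ have nonzero limits as $\alpha\to0$. The coefficient of $X^3$ is of order $\alpha^{-1/2}$, and all other cubic coefficients are $O(1)$. The coefficient of $X^4$ is of order $\alpha^{-1}$, and all other quartic coefficients are $O(\alpha^{-1/2})$.

Let $c_k$ be the Fourier coefficients of the cubic part in the angle variables, and let $\langle\mathcal C_4\rangle$ be the angle average of the quartic part. Second-order averaging gives

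$$
N_4=\langle\mathcal C_4\rangle-\frac12\sum_k\frac{(k_0\Omega_0\partial_{\mathcal E_0}+k_1\Omega_1\partial_{\mathcal E_1})|c_k|^2}{k_1\Omega_1-k_0\Omega_0}.
$$

The ratios $k_i\Omega_i/(k_1\Omega_1-k_0\Omega_0)$ stay bounded as $\Omega_0/\Omega_1\to0$. Hence only $X^3$ and $X^4$ contribute at order $1/\alpha$, and they give the usual anharmonic correction. On the ray $\mathcal E_0=\mathcal E_1$,

$$
\frac{N_4}{\mathcal E_0^2}=\frac{5(v''')^2-3v''v''''}{48\,\alpha\,(v'')^3}+O(\alpha^{-1/2})=\frac1{9\alpha}+O(\alpha^{-1/2})\ne0.
$$

Near the ESU, $\dot\chi$ is bounded above and below, so $\chi$ and $t$ are equivalent time variables.

**Result 2.** *For sufficiently small $\alpha/a_0^2>0$, the ESU with $y/(y+s)=\alpha/a_0^2$ is nonlinearly Lyapunov stable among biaxial Bianchi IX solutions, in both time directions and for all time.*

## IV. The realization of the emergent scenario

We now let $f$ and $V$ depend on $\chi$, so that the rolling field ends the static phase. Fix $\alpha>0$. Let $a(t)>0$ be smooth on $(-\infty,t_+)$, with $t_+\le\infty$, and assume:

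- **(H1)** $a\to a_0>0$ as $t\to-\infty$, and $a-a_0$ and its first three derivatives are integrable there.
- **(H2)** $W=2(a^{-2}-\dot H)>0$.
- **(H3)** $\epsilon_1\equiv\alpha W$ and $\epsilon_2\equiv3\alpha\ddot a/a$ are at most $1/50$ in absolute value.

By (4) and (6), condition (H2) is necessary for a regular solution. Condition (H3) holds for any history with bounded $W$ and $\ddot a/a$ once $\alpha$ is small enough.

**Construction.** Put $x=\alpha(y+s)$ and $\xi=y/(y+s)$. Since $\alpha U=Z(1-Z)/2$, Eq. (4) becomes

$$
\epsilon_2=\tfrac12Z(1-Z)-\xi xZ+\tfrac32(1-2\xi)x^2,\qquad
\epsilon_1=x\,[Z-2(1-2\xi)x]. \tag{16}
$$

The first equation has the root

$$
Z=\tfrac12\big(1-2\xi x+\sqrt\Delta\big),\qquad \Delta=(1-2\xi x)^2-8\epsilon_2+12(1-2\xi)x^2 .
$$

For $0\le x\le1/20$ and $0\le\xi\le1$, we have $0.62\le\Delta\le1.19$ and $|\partial_x\Delta|\le5.2$. Hence $0.84<Z<1.05$ and $|\partial_xZ|<3$.

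The right side of the second equation therefore has $x$-derivative at least $0.84-7x>0$. It vanishes at $x=0$ and exceeds $1/50$ at $x=1/20$. So there is a unique solution $x\in(0,1/20)$, and it is smooth in $(\epsilon_1,\epsilon_2,\xi)$.

Choose any smooth $\xi(t)\in(0,1)$ that equals $\xi_0=\alpha/a_0^2$ at early times. This determines $y(t)>0$, $s(t)>0$ and $Z(t)$. Define

$$
\chi(t)=\int^t\!\sqrt y\,dt,\qquad f(\chi(t))=a\sqrt s,\qquad V(\chi(t))=\frac{1-Z}{2\alpha}. \tag{17}
$$

Since $\dot\chi>0$, these are smooth functions of $\chi$. Equation (4) holds, and with it all the field equations. The solution is regular, because $Z-6\alpha s>0.84-0.3>0$.

**The limiting ESU.** By (H1), $(y,s,Z)$ tends to a regular static solution as $t\to-\infty$. The deviations and their time derivatives are integrable. In the limit, $\epsilon_1=2\xi_0$, so $\xi_0\le0.01$ and $x\ge2\xi_0/1.05$. Therefore

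$$
(1-\xi_0)^2x>1.8\,\xi_0>\xi_0(Z+2\xi_0x).
$$

This says that $\alpha s^2>y(Z+2\alpha y)$, which implies (15).

**Linear perturbations of the evolving solution.** Use the gauge $\delta\varphi^A=0$ and the ADM form of the action. The gravitational Hamiltonian is linear in the lapse $N$ and the shift $N^i$. From (2), the Hessian of $NL$ with respect to $(N,N^i)$ is $\operatorname{diag}(yK_0,\,sK\,g_{ij})$, which is invertible. The linearized constraints thus determine $\delta N$ and $\delta N^i$ from the perturbations of the spatial metric and its momentum.

For each $\ell$, those perturbations obey a finite linear system $\dot\zeta=\mathsf M_\ell(t)\zeta$. The matrix depends smoothly on $(a,\dot a,y,s,Z)$, so its difference from the static matrix $\mathsf M_\ell^0$ is integrable at $-\infty$. By Result 1, $\|e^{t\mathsf M_\ell^0}\|\le C_\ell$ for all real $t$. Gronwall's inequality for $e^{-t\mathsf M_\ell^0}\zeta$ then gives

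$$
|\zeta(t)|\le C_\ell^2\exp\Big(C_\ell^2\int_{-\infty}^{t_0}\|\mathsf M_\ell-\mathsf M_\ell^0\|\,dt\Big)|\zeta(t')|\qquad\text{for all } t,t'\le t_0 .
$$

**Nonlinear FLRW perturbations.** Write (5) as $\dot a^2+\mathcal U(a,Q,f,V)=0$. At the limiting ESU, $\mathcal U=\partial_a\mathcal U=0$ and $\partial_a^2\mathcal U=2\omega_0^2>0$. For small $\delta$, it follows that $\mathcal U>0$ at $a=a_0\pm\delta$ whenever $(Q,f,V)$ lies in a small neighbourhood of its limit.

While $|a-a_0|\le\delta$ and $(Q,f,V)$ stays in this neighbourhood, $\dot\chi$ is bounded below and $|\dot Q|\le C(|f'|+|V'|)$. Going backward from $\chi=\chi_*$, the total change of $Q$ is thus at most

$$
C'\int_{-\infty}^{\chi_*}(|f'|+|V'|)\,d\chi .
$$

This tends to zero as $\chi_*\to-\infty$. So a solution that is close enough to ours at a sufficiently early time never leaves the neighbourhood at earlier times, and never reaches $a_0\pm\delta$. By continuous dependence, the same holds for data that are close enough at any given time.

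Finally, a FLRW metric whose scale factor is bounded below on an infinite time interval is causally geodesically complete in that direction. We have obtained our main result.

**Result 3.** *Let $\alpha>0$ and $\Lambda=0$. For every history satisfying (H1)–(H3), there are smooth functions $f>0$ and $V$ for which it is an exact solution of EMSG, with the following properties.*

1. *At all times it obeys the NEC, has no ghost or gradient instability, and has subluminal matter speeds.*
2. *Every scalar, vector and tensor mode, including $\ell=0$ and $\ell=1$, is bounded as $t\to-\infty$.*
3. *It and all nearby FLRW solutions are past geodesically complete and remain close to the ESU at early times. It is also future complete if $t_+=\infty$ and $\inf a>0$.*
4. *If $a=a_0$ exactly at early times, then $f$ and $V$ are constant there, and the linear bounds in that phase are uniform in $\ell$. If also $\alpha/a_0^2$ is small, all nearby biaxial Bianchi IX solutions remain close to the ESU throughout the infinite past.*

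Part 4 follows from Results 1 and 2, together with continuous dependence on finite time intervals.

**An explicit history.** Consider Harrison's scale factor [21],

$$
a_e(t)=a_0\sqrt{1+e^{\sqrt2\,t/a_0}}\,. \tag{18}
$$

For this history,

$$
W=\frac{2a_0^2}{a^4},\qquad \frac{3\ddot a}{a}=\frac{3}{2a_0^2}\Big(1-\frac{a_0^4}{a^4}\Big),\qquad \rho=\frac{3}{2a_0^2}\Big(1+\frac{a_0^4}{a^4}\Big).
$$

Conditions (H1)–(H3) hold for every $a_0>10\sqrt\alpha$. The universe passes monotonically from the ESU to de Sitter inflation. This history is unstable when supported by radiation and a cosmological constant in GR, whereas here it has properties 1–3. Cutting off the exponential smoothly at a sufficiently early time preserves (H1)–(H3) and gives an example with an exactly static phase.

**Exit to a prescribed model.** Let $(f_1,V_1)$ be any model of the form (2) with $\alpha>0$. Take a closed solution $a_1(t)$ that satisfies, at some time $t_1$,

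$$
\dot a_1>0,\qquad \dot\chi>0,\qquad f_1>0,\qquad \alpha(y+s+|V_1|)\le1/200. \tag{19}
$$

By (4) and (5), at $t_1$ it has $\alpha\rho_1<1/100$ and satisfies (H2) and (H3) strictly. Since $Z\ge0.99$ and $x<1/20$, it lies on the branch of (16) used above.

As $a_0$ increases from $0$ to $a_1(t_1)$, the density of (18) at radius $a_1(t_1)$ decreases from infinity to $3/a_1(t_1)^2<\rho_1$. So one value of $a_0$ gives the density $\rho_1$. After a time shift, $a_e$ and $a_1$ then agree at $t_1$, together with their first derivatives. Moreover $2\alpha/a_0^2<4\alpha\rho_1/3<1/50$, so $a_e$ satisfies (H3) strictly.

Set $a=a_e+\kappa(t)(a_1-a_e)$, where $\kappa$ rises from $0$ to $1$ on $(t_1-\delta,\,t_1-\delta^2)$. Take $\kappa$ to be a fixed smooth step function of $\ln(t_1-t)/\ln\delta$. Then

$$
|t-t_1|\,|\dot\kappa|+|t-t_1|^2|\ddot\kappa|=O(1/|\ln\delta|).
$$

Since $a_1-a_e=O((t-t_1)^2)$, the value of $\ddot a$ in this interval is within $o(1)$ of a convex combination of $\ddot a_e(t_1)$ and $\ddot a_1(t_1)$ as $\delta\to0$. Both $\epsilon_1$ and $\epsilon_2$ are affine in $\ddot a$, so (H2) and (H3) persist for small $\delta$.

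Choose $\xi(t)$ to agree with the given solution near $t_1$. By uniqueness in (16), the construction (17) reproduces $f_1$ and $V_1$ near $\chi(t_1)$, and we continue with these functions for larger $\chi$.

**Result 4.** *Every solution satisfying (19) can be given an emergent past with the properties of Result 3 on $t\le t_1$, by changing $f$ and $V$ only for $\chi<\chi(t_1)$. Its later evolution is unchanged as long as $\chi\ge\chi(t_1)$.*

For example, $f_1=|\chi|$ with $\chi<0$ describes an ordinary $O(4)$ multiplet. Its radial field can be an inflaton with any potential compatible with (19).

## V. Discussion and Conclusions

EMSG admits closed emergent universes without a cosmological constant. Compared with [13], the static state solves all the field equations, its linear stability covers every mode, and its exit follows from the action. Compared with [9,10], the medium has a Lagrangian, the dipole is stable on the full three-sphere, and the static phase ends in inflation. Result 2 also settles, for our model in the biaxial sector, the nonlinear question raised in [10].

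The mechanism is simple. At $f^2=2$, the gradient energy of the winding field cancels the curvature term and leaves the radius neutral. For $\alpha>0$, the EMSG term adds an energy density $-\tfrac32\alpha f^4/a^4$ that resists contraction, while the negative plateau of the potential resists expansion. The resulting frequency is $\omega_0^2\simeq4\alpha/a_0^4$. The rigidity of the winding field keeps the inhomogeneous modes stable. Because $\alpha/a_0^2$ may be arbitrarily small, the EMSG correction can stay small throughout the evolution, and the radius can be far above the Planck length.

The results have limits. The functions $f$ and $V$ are constructed rather than derived from a fundamental theory. On the plateau, $f^2$ must lie within $O(\alpha/a_0^2)$ of $2$. We have not proved nonlinear stability against triaxial or inhomogeneous perturbations. Finally, the analysis is classical, and it does not exclude the collapse by quantum tunnelling discussed in [22].
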